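\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\Qed}{\hfill Q.E.D.\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{A Short Proof of the Tangent Cone Theorem for
Almost Calibrated Lagrangian Mean Curvature Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Chen and Li: at the first singular time of an almost calibrated Lagrangian mean curvature flow in a compact Calabi-Yau $n$-fold, tangent cones are stationary Lagrangian integer multiplicity currents of density greater than one, and for $n=2$ they are finite unions of planes. The main step is that the first variation of the cone also vanishes on vector fields which depend on the phase. Each plane is complex for a structure determined by its phase. We show that for immersed flows the planes need not be complex for one and the same structure.
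\end{abstract}

\section{Introduction}

Throughout, $M$ is a compact Calabi-Yau manifold of complex dimension $n$, with complex structure $J$ and parallel holomorphic volume form $\Omega$. The submanifolds that we evolve are immersed, compact and without boundary. We normalize $\Omega$ so that on an oriented Lagrangian submanifold $\Sigma$
\begin{equation}\label{phase}
\Omega|_\Sigma=e^{i\theta}d\mu,\qquad H=J\nabla\theta ,
\end{equation}
where $\theta$ is the phase and $H$ is the mean curvature vector in $M$ ([HL], [TY]). One calls $\Sigma$ {\it almost calibrated} if $\cos\theta>0$. In that case we take $\theta$ with values in $(-\pi/2,\pi/2)$.

Let $F:\Sigma\times[0,T)\to M$ solve the mean curvature flow equation $\partial_tF=H$, and let the initial submanifold $\Sigma_0$ be Lagrangian and almost calibrated. By work of Smoczyk [Sm] (see also [TY]), the submanifolds $\Sigma_t=F(\Sigma,t)$ are Lagrangian and their phase solves the heat equation. With the maximum principle this gives a constant $\theta_*$ such that
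\begin{equation}\label{heat}
\partial_t\theta=\Delta\theta,\qquad |\theta|\le\theta_*<\pi/2 .
\end{equation}

Suppose that $T<\infty$ and that $(X_0,T)$ is a {\it singular point}, meaning that the second fundamental form is unbounded in each of its space-time neighborhoods. Embed $M$ isometrically in some $\R^N$ with $X_0=0$. Identify $T_0M$ with $\C^n=\R^{2n}$ by unitary coordinates in which $\Omega=dz_1\wedge\dots\wedge dz_n$. For $\lambda>0$ and $-\lambda^2T\le s<0$ put
$$
\Sigma^\lambda_s=\lambda\,\Sigma_{T+\lambda^{-2}s},
$$
and let $\mu^\lambda_s$ be its area measure, counted with multiplicity. A {\it tangent cone} at $(X_0,T)$ is a weak limit of $\mu^{\lambda_k}_s$, where $s<0$ is fixed and $\lambda_k\to\infty$. Rescaling in normal coordinates gives the same limits. The definition covers both kinds of tangent cone in [CL], because the time dependent rescaling $(2(T-t))^{-1/2}\Sigma_t$ is $\Sigma^\lambda_{-1/2}$ with $\lambda=(2(T-t))^{-1/2}$.

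On $\C^2$ we shall use the orthogonal complex structures
$$
J_\vartheta(z_1,z_2)=e^{i\vartheta}(-\bar z_2,\bar z_1),\qquad\vartheta\in\R .
$$
Our purpose is to give a short proof of the following theorem of Chen and Li [CL, Theorem 1.1].

\begin{theorem}\label{main}
Let $\Sigma_0$ be a compact almost calibrated Lagrangian submanifold of $M$, and let $(X_0,T)$ be a singular point of its mean curvature flow at the first singular time. Every sequence $\lambda_k\to\infty$ has a subsequence along which $\mu_s^{\lambda_k}$ converges for all $s<0$, to a limit independent of $s$. Every tangent cone $\mu$ has the following properties.
\begin{itemize}
\item[(i)] It is the mass measure of a stationary Lagrangian integer multiplicity current $S$ in $\R^{2n}$, which is dilation invariant and has no boundary.
\item[(ii)] Its volume density $\Theta$ at the origin is greater than one.
\item[(iii)] If $n=2$, then $S=m_1P_1+\dots+m_\ell P_\ell$, where the $P_j$ are Lagrangian planes through the origin and the $m_j$ are positive integers with sum $\Theta\ge2$. If $\theta_j$ is the phase of $P_j$, then $P_j$ is a complex line for $J_{\theta_j}$.
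\end{itemize}
\end{theorem}

Two points about (iii) need comment. First, ``more than one plane'' is counted with multiplicity. In [CL] that assertion rests on (ii) alone, and neither proof excludes a single plane of higher multiplicity.

Second, the argument in [CL] aims to show that the phase of the cone is constant, so that one complex structure serves for all the planes. Neves [N1, Section 3] pointed out a gap in that step. We do not prove this stronger reading, and in the stated generality it is false.

\begin{theorem}\label{example}
Let $n=2$. If $M$ carries a flow as in Theorem \ref{main}, then it carries another one, with disconnected domain, having a singular point at which every tangent cone contains two planes that meet in a line. No complex structure on $\R^4$, orthogonal or not, makes both of these planes complex.
\end{theorem}

The hypothesis is not empty. Sz\'ekelyhidi [Sz, Theorem 2] has constructed, in a compact Calabi-Yau surface, Lagrangians whose phase has arbitrarily small oscillation and whose flow becomes singular in finite time. We leave open whether a common complex structure must exist when $\Sigma_0$ is connected. For flows in $\C^n$ satisfying an additional rationality condition, Neves [N1, Theorem B] shows that at almost every time each connected component of the rescaled flow in a ball contributes a single phase.

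The proof in [CL] uses a monotonicity formula with weight $1/\cos\theta$ (see also Wang [Wa]), Preiss's rectifiability theorem, and the Harvey-Shiffman theorem on holomorphic chains. The simplest earlier route known to us is that of Neves ([N1, Theorem A], [N2, Theorem 4.1]). He cuts the rescaled submanifolds along level sets of the phase, controls the new boundaries by the coarea formula, and passes to the limit in the pieces to obtain finitely many special Lagrangian cones. For $n=2$ he then quotes the classification of two-dimensional area-minimizing cones.

We need neither the cutting nor the classification. Both are replaced by one identity, Proposition \ref{key}, which says that the limit is stationary for vector fields depending on the phase. When $n=2$, a tangent plane of the cone is an explicit function of the point and the phase, so the test fields may depend on the plane itself. A density count then shows that only finitely many planes occur. The same count gives Neves's decomposition in every dimension (Corollary \ref{slag}).

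Section 2 and the proof of (ii) follow known arguments. The monotonicity formula is Huisken's [Hu], its use in $\R^N$ follows White [Wh], the weight $\theta^2$ is from [N1], and the independence of $s$ is proved as in [CL]. Bounding the number of pieces by their mass is also an idea of [N1]. Weighting a varifold by functions of its tangent plane goes back to Hutchinson [Ht], and Lemma \ref{split} is in the spirit of Menne's constancy theorem [M]. Lee and Wang [LW, Corollary 2.17] obtain planes in that framework for almost isoclinic flows, where the second fundamental form tends to zero in $L^2$. Here only the mean curvature is controlled.

The proof of Theorem \ref{main} occupies Sections 2--4. It quotes three general results, each stated where it is used: Allard's compactness theorem, monotonicity for stationary varifolds, and White's local regularity theorem. Theorem \ref{example} is proved in Section 5.

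\section{Existence of tangent cones}

\subsection{Monotonicity with a weight}

The mean curvature vector of $\Sigma_t$ in $\R^N$ is $H+E$, where $E$ is normal to $M$ and $|E|\le K$ for a constant $K$ depending on the embedding. Write $\mu_t$ for the area measure of $\Sigma_t$, $x^\perp$ for the component of the position vector normal to $\Sigma_t$ in $\R^N$, and $B_r$ for the ball of radius $r$ about the origin. For $t_0\ge T$ let
$$
\rho_{t_0}(x,t)=(4\pi(t_0-t))^{-n/2}\,e^{-|x|^2/4(t_0-t)} .
$$

\begin{proposition}\label{mono}
The Gaussian density $\lim_{t\to T}\int\rho_T\,d\mu_t$ exists. There is a constant $C$ such that $\mu_t(B_r)\le Cr^n$ whenever $r^2\ge T-t$. Moreover,
\begin{equation}\label{finite}
\int_0^T\!\!\int\Big(|H|^2+\frac{|x^\perp|^2}{(T-t)^2}\Big)\rho_T\,d\mu_t\,dt<\infty .
\end{equation}
\end{proposition}
{\it Proof:} Put $\rho=\rho_{t_0}$ and $y=x^\perp/2(t_0-t)$. Direct differentiation gives $\partial_t\rho+\dv_{\Sigma_t}D\rho=-|y|^2\rho$. Along the flow,
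$$
\frac{d\rho}{dt}=\partial_t\rho-\rho\,y\cdot H,\qquad
\Delta\rho=\dv_{\Sigma_t}D\rho-\rho\,y\cdot(H+E),
$$
and $\frac d{dt}d\mu_t=-|H|^2d\mu_t$. Since $H\cdot E=0$, every smooth $f\ge0$ on $\Sigma\times[0,T)$ satisfies
\begin{align}
\frac d{dt}\int f\rho\,d\mu_t
&=\int\big(\partial_tf-\Delta f-f|H+y|^2-f(H+y)\cdot E\big)\rho\,d\mu_t\nonumber\\
&\le\int\big(\partial_tf-\Delta f-\tfrac12f|H+y|^2+\tfrac12K^2f\big)\rho\,d\mu_t.\label{huisken}
\end{align}

Taking $f=1$, we see that $e^{-K^2t/2}\int\rho_{t_0}d\mu_t$ is non-increasing. So the Gaussian density exists, and $\int\rho_{t_0}d\mu_t$ is bounded independently of $t<T$ and $t_0\ge T$. The choice $t_0=t+r^2$ gives the area bound.

Now take $t_0=T$ and $f=1+\theta^2$. By (\ref{phase}) and (\ref{heat}) we have $1\le f\le4$ and $\partial_tf-\Delta f=-2|H|^2$. Integrating (\ref{huisken}) in time shows that $(|H|^2+|H+y|^2)\rho$ has finite space-time integral, and (\ref{finite}) follows. \Qed

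\subsection{Convergence of the rescaled flows}

From now on $H$, $E$ and $x^\perp$ refer to $\Sigma^\lambda_s\subset\lambda M$. Thus $|\nabla\theta|=|H|$ and $|E|\le K/\lambda$. The area bound becomes
\begin{equation}\label{area}
\mu^\lambda_s(B_r)\le Cr^n\qquad\text{for }r^2\ge-s .
\end{equation}
The integral in (\ref{finite}) is scale invariant, and its tail near $t=T$ tends to zero. Hence, for $a<b<0$,
\begin{equation}\label{small}
\int_a^b\!\!\int\big(|H|^2+|x^\perp|^2\big)e^{-|x|^2/4|b|}\,d\mu^\lambda_s\,ds\to0
\qquad\text{as }\lambda\to\infty .
\end{equation}

We regard a varifold $V$ as a Radon measure on pairs $(x,P)$, where $P$ is an unoriented $n$-plane, and write $\|V\|$ for its projection to $\R^N$. It is stationary if $\int\dv_PY\,dV=0$ for all $C^1$ vector fields $Y$ with compact support. If $V$ is integral, then $P$ is almost everywhere the approximate tangent plane at $x$. Allard's compactness theorem ([A, 6.4], [Si, \S42]) states that integral varifolds whose masses and first variations are locally uniformly bounded subconverge to an integral varifold.

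\begin{proposition}\label{limit}
Let $\lambda_k\to\infty$. After passing to a subsequence, there are $s_k\in[-2,-1]$ such that the submanifolds $L_k=\Sigma^{\lambda_k}_{s_k}$ converge to an integral varifold $V$ and satisfy
\begin{equation}\label{good}
\int_{L_k\cap B_R}\big(|H|^2+|x^\perp|^2\big)\to0\qquad\text{for every }R .
\end{equation}
Furthermore, $\mu^{\lambda_k}_s\to\|V\|$ for every $s<0$.
\end{proposition}
{\it Proof:} Apply (\ref{small}) on $[-2,-1]$ and choose $s_k$ at which the inner integral is at most its average. This gives (\ref{good}). By (\ref{area}) and (\ref{good}), Allard's theorem applies to $L_k$. For $\phi\in C_c^1(\R^N)$ we have
$$
\frac d{ds}\int\phi\,d\mu^{\lambda_k}_s=\int\big(D\phi\cdot H-\phi|H|^2\big)\,d\mu^{\lambda_k}_s .
$$
By (\ref{area}), (\ref{small}) and the Cauchy-Schwarz inequality, the integral of the right side between $s_k$ and any fixed $s<0$ tends to zero. \Qed

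This proves the first assertion of Theorem \ref{main}. It also shows that every tangent cone has the form $\mu=\|V\|$. We fix such $L_k$, $V$ and $\mu$ in the next two sections.

\section{Minimality and density of the tangent cones}

Let $\mathcal G$ be the compact set of pairs $(X,P)$ in which $P\subset T_XM$ is a Lagrangian plane whose phase, for one of its orientations, lies in $[-\theta_*,\theta_*]$. Reversing the orientation changes the phase by $\pi$, so this orientation is unique. Therefore the phase $\theta$ and the orienting unit $n$-vector $\xi$ are continuous functions on $\mathcal G$. Extend them continuously to all pairs $(X,P)$.

On $L_k$ we have $(x/\lambda_k,T_xL_k)\in\mathcal G$. Thus $(0,P)\in\mathcal G$ for all $(x,P)\in\spt V$, and we write $\theta(P)$ and $\xi(P)$ for the values at $(0,P)$. Varifold convergence and uniform continuity give
\begin{equation}\label{conv}
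\int_{L_k}f(x,T_xL_k,\theta,\xi)\to\int f(x,P,\theta(P),\xi(P))\,dV
\end{equation}
for every continuous $f$ that vanishes for large $|x|$. By (\ref{good}) we have $\int|x^\perp|^2dV=0$, so
\begin{equation}\label{radial}
x\in P\subset\C^n\qquad\text{for all }(x,P)\in\spt V .
\end{equation}
In particular $V$ is a varifold in $\C^n$.

\begin{proposition}\label{key}
Let $Z(x,\vartheta)$ be a $C^1$ vector field on $\C^n$, depending on a real parameter $\vartheta$ and vanishing for large $|x|$. Then
$$
\int(\dv_PZ)(x,\theta(P))\,dV=0,
$$
where the divergence is taken in $x$ with $\vartheta$ fixed.
\end{proposition}
{\it Proof:} Extend $Z$ to $\R^N\times\R$ so that it vanishes for $x\notin B_R$. The first variation formula for the field $Z(x,\theta)$ along $L_k$ reads
$$
\int_{L_k}(\dv_{T_xL_k}Z)(x,\theta)=-\int_{L_k}\big(\partial_\vartheta Z\cdot\nabla\theta+Z\cdot(H+E)\big).
$$
Since $|\nabla\theta|=|H|$, the right side is at most a constant times $\int_{L_k\cap B_R}(|H|+|E|)$ in absolute value, and this tends to zero. Apply (\ref{conv}) to the left side. \Qed

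\noindent{\it Proof of Theorem \ref{main} (i):} Taking $Z$ independent of $\vartheta$ shows that $V$ is stationary. For $Z=\phi(x)x$, (\ref{radial}) gives
\begin{equation}\label{cone}
\int(x\cdot D\phi+n\phi)\,d\mu=0\qquad\text{for all }\phi\in C^1_c .
\end{equation}
Hence $r^n\int\phi(rx)\,d\mu$ is independent of $r>0$. That is, $\mu$ is a cone, and $\mu(B_r)=\Theta\,\omega_nr^n$, where $\omega_n$ is the volume of the unit $n$-ball.

For compactly supported $n$-forms $\alpha$, define
$$
S(\alpha)=\int\langle\alpha(x),\xi(P)\rangle\,dV .
$$
Since $V$ is integral, $S$ is an integer multiplicity current whose associated varifold is $V$. It is therefore stationary, Lagrangian and dilation invariant, with mass measure $\mu$. By (\ref{conv}), $S(\alpha)=\lim\int_{L_k}\alpha$, so $\partial S=0$ by Stokes' theorem. \Qed

White's local regularity theorem [Wh, \S\S3--4] provides $\epsilon>0$ with the following property. If a smooth mean curvature flow in $M\subset\R^N$, defined for $t<T$, has Gaussian density less than $1+\epsilon$ at $(X_0,T)$, then its second fundamental form is bounded near $(X_0,T)$. The theorem applies to immersions, since density below two excludes double points near $(X_0,T)$.

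\medskip
\noindent{\it Proof of Theorem \ref{main} (ii):} The bound (\ref{area}) controls the tails of Gaussian integrals uniformly in $k$. Thus
\begin{align*}
\lim_{t\to T}\int\rho_T\,d\mu_t
&=\lim_{k\to\infty}\int(4\pi)^{-n/2}e^{-|x|^2/4}\,d\mu_{-1}^{\lambda_k}\\
&=\int(4\pi)^{-n/2}e^{-|x|^2/4}\,d\mu=\Theta ,
\end{align*}
where the last step uses $\mu(B_r)=\Theta\,\omega_nr^n$. As $(X_0,T)$ is singular, $\Theta\ge1+\epsilon$. \Qed

\section{Flatness of the cones in dimension 2}

We begin with a lemma valid for all $n$. It uses the monotonicity formula [Si, \S17]: for a stationary varifold $W$, the ratio $r^{-n}\|W\|(B_r(x))$ is non-decreasing in $r$.

\begin{lemma}\label{split}
Let $u(P)\in\R^d$ depend continuously on $P$, and suppose that
\begin{equation}\label{weighted}
\int\psi(u(P))\,\dv_PY\,dV=0
\end{equation}
for all $\psi\in C_c^\infty(\R^d)$ and all $C^1$ vector fields $Y$ on $\C^n$ with compact support. Then $V$ is the sum of at most $\Theta$ nonzero stationary integral cones, which are the restrictions of $V$ to distinct level sets of $u$.
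\end{lemma}
{\it Proof:} For a Borel set $U\subset\R^d$, let $V_U$ be the restriction of $V$ to $\{u(P)\in U\}$. It is integral, because $P$ is almost everywhere a function of $x$. For fixed $Y$, (\ref{weighted}) says that the finite signed measure $U\mapsto\int\dv_PY\,dV_U$ annihilates every test function. So this measure is zero, and each $V_U$ is stationary. By (\ref{radial}), the identity (\ref{cone}) holds for $\|V_U\|$ as well. Hence $V_U$ is a cone and
$$
\|V_U\|(B_r)=\nu(U)\,\omega_nr^n,
$$
where $\nu$ is a Borel measure on $\R^d$ of total mass $\Theta$.

If $V_U\ne0$, it has density at least one at some point $x$. Monotonicity gives
$$
\omega_nr^n\le\|V_U\|(B_r(x))\le\nu(U)\,\omega_n(r+|x|)^n,
$$
and letting $r\to\infty$ yields $\nu(U)\ge1$. Thus every neighborhood of a point of $\spt\nu$ has measure at least one, and so does the point itself. It follows that $\spt\nu$ has at most $\Theta$ points. \Qed

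\noindent{\it Proof of Theorem \ref{main} (iii):} Let $P\subset\C^2$ be an oriented Lagrangian plane of phase $\vartheta$, and let $x\in P$ be a unit vector. Complete $x$ to an oriented orthonormal basis $(x,y)$ of $P$. This is a unitary basis of $\C^2$ with determinant $e^{i\vartheta}$, which forces $y=J_\vartheta x$. So $P$ is a complex line for $J_\vartheta$. In other words, the smooth map
$$
\Pi(x,\vartheta)=\operatorname{span}_{\R}\{x,J_\vartheta x\},\qquad x\ne0,
$$
satisfies
\begin{equation}\label{plane}
\Pi(x,\theta(P))=P\qquad\text{for every }x\in P\setminus\{0\}.
\end{equation}

Identify planes with their orthogonal projections, viewed as points of $\R^{16}$. Let $\psi\in C_c^\infty(\R^{16})$, and let $Y$ be a $C^1$ vector field with compact support in $\C^2\setminus\{0\}$. Put
$$
Z(x,\vartheta)=\psi(\Pi(x,\vartheta))\,Y(x).
$$
Take $(x,P)\in\spt V$ with $x\neq0$. Then $x\in P$ by (\ref{radial}). By (\ref{plane}), the first factor of $Z(\cdot,\theta(P))$ is constant along $P$ and equals $\psi(P)$. Therefore $(\dv_PZ)(x,\theta(P))=\psi(P)\dv_PY$, and Proposition \ref{key} gives
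$$
\int\psi(P)\,\dv_PY\,dV=0 .
$$
This remains true when $Y$ does not vanish near the origin, since cutting $Y$ off inside $B_r$ produces an error $O(r^{-1}\mu(B_r))=O(r)$.

Lemma \ref{split} with $u(P)=P$ now gives $V=V_1+\dots+V_\ell$, where $V_j$ is stationary and integral and has constant tangent plane $P_j$. By (\ref{radial}), $\|V_j\|$ is supported in $P_j$. Testing with $Y=\phi v$ for $v\in P_j$ shows that its distributional derivatives along $P_j$ vanish. So $\|V_j\|$ is a constant multiple $m_j$ of Lebesgue measure on $P_j$, and $m_j$ is a positive integer. Hence $S=\sum m_jP_j$, and $\sum m_j=\Theta>1$ by (ii). We saw above that $P_j$ is complex for $J_{\theta(P_j)}$. \Qed

Theorem \ref{main} is now proved. Another choice of $u$ recovers, for almost calibrated flows, the decomposition in [N1, Theorem A].

\begin{corollary}\label{slag}
In every dimension, $S$ is a sum of at most $\Theta$ special Lagrangian integer multiplicity cones without boundary.
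\end{corollary}
{\it Proof:} Proposition \ref{key} with $Z=\psi(\vartheta)Y(x)$ gives (\ref{weighted}) for $u=\theta$. So $S=\sum S_j$, where $S_j$ is a cone of constant phase $\theta_j$. Choose a smooth $\psi$ equal to one at $\theta_j$ and to zero at the other phases. For a compactly supported $(n-1)$-form $\beta$, (\ref{conv}) and (\ref{good}) give
$$
S_j(d\beta)=\lim\int_{L_k}\psi(\theta)\,d\beta=-\lim\int_{L_k}\psi'(\theta)\,d\theta\wedge\beta=0 .
$$
Thus $\partial S_j=0$. \Qed

\section{Cones with no common complex structure}

The idea is to let two smooth sheets pass through a singular point at the singular time, with tangent planes that we prescribe.

\medskip
\noindent{\it Proof of Theorem \ref{example}:} Let $\Sigma_t$ be singular at $(X_0,T)$, and choose points $F(p_j,t_j)\to X_0$. Work in a Darboux chart about $X_0$. Linear Hamiltonians, multiplied by a fixed cut-off function, give symplectomorphisms that move $F(p_j,t_j)$ to $X_0$ and tend to the identity in $C^1$. By (\ref{heat}), the image of $\Sigma_{t_j}$ is almost calibrated for large $j$. We thus have an almost calibrated Lagrangian immersion $G:\Sigma\to M$ and a point $p$ with $G(p)=X_0$. Let $Q_0$ be its tangent plane at $p$.

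Let $\mathcal L$ be the $7$-manifold of pairs $(X,Q)$, with $Q$ a Lagrangian plane in $T_XM$. The affine symplectic group of $\R^4$ is transitive on pairs of a point and a Lagrangian plane. Cutting off Hamiltonians of degree at most two therefore gives a smooth family of symplectomorphisms $g_a$ of $M$, indexed by a closed ball $D\subset\R^7$ about $0$, with the following properties: $g_0$ is the identity, and $a\mapsto g_a(X_0,Q_0)$ is a diffeomorphism of $D$ onto a neighborhood of $(X_0,Q_0)$ in $\mathcal L$. Shrink $D$ so that every $g_a\circ G$ is almost calibrated.

The mean curvature flows $G_a(\cdot,t)$ starting from $g_a\circ G$ exist on a common interval $[0,\delta]$, and they depend continuously in $C^1$ on $(a,t)$. Let $\Phi_t(a)\in\mathcal L$ consist of the point $G_a(p,t)$ and the tangent plane there. As $t\to0$, the continuous maps $\Phi_t$ converge uniformly to the diffeomorphism $\Phi_0$. By homotopy invariance of the Brouwer degree, there is a positive $\tau<\min(\delta,T)$ such that $\Phi_\tau(D)$ contains a neighborhood of $(X_0,Q_0)$.

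In suitable unitary coordinates on $T_{X_0}M$ we have $Q_0=\R\times\R$. For small $\kappa>0$ the Lagrangian plane $Q_1=\R\times e^{i\kappa}\R$ is close to $Q_0$ and meets it in a line. Choose $a_0,a_1\in D$ with $\Phi_\tau(a_i)=(X_0,Q_i)$. On three disjoint copies of $\Sigma$ consider the flow
$$
F(\cdot,T-\tau+t)\ \sqcup\ G_{a_0}(\cdot,t)\ \sqcup\ G_{a_1}(\cdot,t),\qquad0\le t<\tau .
$$
It is compact, Lagrangian and almost calibrated. Its first singular time is $\tau$, and $(X_0,\tau)$ is a singular point. The last two parts are smooth through time $\tau$, when they pass through $X_0$ with tangent planes $Q_0$ and $Q_1$. So every tangent cone at $(X_0,\tau)$ contains both planes. If both were invariant under one complex structure, the line $Q_0\cap Q_1$ would be invariant too, which is impossible. \Qed

\begin{center}
{\large\bf REFERENCES}
\end{center}
\footnotesize
\begin{description}
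\item[{[A]}] W. Allard, On the first variation of a varifold, Ann. of Math. {\bf 95} (1972), 417--491.
\item[{[CL]}] J. Chen and J. Li, Singularity of mean curvature flow of Lagrangian submanifolds, Invent. Math. {\bf 156} (2004), 25--51; arXiv:math/0301281.
\item[{[HL]}] R. Harvey and H. B. Lawson, Calibrated geometries, Acta Math. {\bf 148} (1982), 47--157.
\item[{[Ht]}] J. Hutchinson, Second fundamental form for varifolds and the existence of surfaces minimising curvature, Indiana Univ. Math. J. {\bf 35} (1986), 45--71.
\item[{[Hu]}] G. Huisken, Asymptotic behavior for singularities of the mean curvature flow, J. Diff. Geom. {\bf 31} (1990), 285--299.
\item[{[LW]}] T.-K. Lee and M.-T. Wang, Almost isoclinic Lagrangian mean curvature flow, arXiv:2611.36660.
\item[{[M]}] U. Menne, Weakly differentiable functions on varifolds, Indiana Univ. Math. J. {\bf 65} (2016), 977--1088.
\item[{[N1]}] A. Neves, Singularities of Lagrangian mean curvature flow: zero-Maslov class case, Invent. Math. {\bf 168} (2007), 449--484.
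\item[{[N2]}] A. Neves, Recent progress on singularities of Lagrangian mean curvature flow, arXiv:1012.2055.
\item[{[Si]}] L. Simon, Lectures on Geometric Measure Theory, Proc. Centre Math. Anal. {\bf 3}, Australian National University, 1983.
\item[{[Sm]}] K. Smoczyk, Der Lagrangesche mittlere Kr\"ummungsfluss, Habilitation thesis, Univ. Leipzig, 2000.
\item[{[Sz]}] G. Sz\'ekelyhidi, Generic neck pinch singularities along 2D Lagrangian mean curvature flow, arXiv:2602.15771.
\item[{[TY]}] R. Thomas and S.-T. Yau, Special Lagrangians, stable bundles and mean curvature flow, Comm. Anal. Geom. {\bf 10} (2002), 1075--1113.
\item[{[Wa]}] M.-T. Wang, Mean curvature flow of surfaces in Einstein four-manifolds, J. Diff. Geom. {\bf 57} (2001), 301--338.
\item[{[Wh]}] B. White, A local regularity theorem for mean curvature flow, Ann. of Math. {\bf 161} (2005), 1487--1519.
\end{description}

\end{document}
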